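\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of Rybnikov's theorem]%
{A short proof of Rybnikov's theorem on the fundamental groups of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\clll}{\mathcal{L}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof that the complements of Rybnikov's two combinatorially
equivalent arrangements of thirteen lines have non-isomorphic fundamental
groups. It uses no presentation of these groups and no machine computation.
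The main point is that one triple Massey product of the MacLane arrangement
is nonzero modulo~$3$. We see this by lifting two auxiliary lines to a triple
covering of the complement.
\end{abstract}

\maketitle

The theorem proved in this paper is Theorem~4.1 of Rybnikov~\cite{Ry}. The
arrangements are his, and so is the division of the problem into an
obstruction for the MacLane arrangement and a rigidity statement for the first
(co)homology. Our contribution is a simpler treatment of both parts, chiefly
the first.

\section{Introduction}

The incidences among the lines of an arrangement in $\cc P^2$ determine the
cohomology ring of its complement~\cite{OS}. Rybnikov showed that they do not
determine the fundamental group. The MacLane configuration~\cite{McL} of eight
lines has two complex conjugate realizations. Gluing two like realizations, or
two unlike ones, along three concurrent lines gives arrangements with the same
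incidences, but their groups $G^{++}$ and $G^{+-}$ are not isomorphic.

The proof in~\cite{Ry} starts from presentations of the MacLane groups and
makes a long calculation in their nilpotent quotients of class three. A second
proof, by Artal, Carmona, Cogolludo, and Marco~\cite{ACCM}, uses the truncated
Alexander invariant and solves $137$ linear equations in $126$ unknowns by
computer. Recently Suciu~\cite{Su} showed, again by computer, that even the
pro-$3$ completions of the class three quotients of $G^{++}$ and $G^{+-}$
differ. The other pairs with non-isomorphic groups found in \cite{ACGM}
and~\cite{AGV} also depend on machine calculations with presentations. The
linking invariant of~\cite{Gu} gives the weaker conclusion that Rybnikov's
complements are not homeomorphic.

The present proof has three steps. We begin with a triple Massey product
$\mu(a,b)=\langle a,a,b\rangle$ with coefficients in~$\ff_3$. It changes sign
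when $a$ and $b$ both do, whereas a cup product does not. A nonzero value of
$\mu$ therefore distinguishes a labelled arrangement from its complex
conjugate.

The second step is to show that $\mu(a,b)\ne0$ for two natural classes of the
MacLane arrangement. We do not calculate the product. If it vanished, $b$
would be the transfer of a class on the triple covering defined by~$a$. This
is ruled out by two lines, not in the arrangement, over which the covering
splits.

The last step is elementary linear algebra. Cup products force any isomorphism
$G^{++}\to G^{+-}$ to act on first cohomology as a relabelling of the lines,
up to one overall sign. The Massey products of the two MacLane halves then
require opposite values of that sign. Apart from basic algebraic topology, the
only result used without proof is the Orlik--Solomon theorem. A final remark
shows that the argument also yields Suciu's stronger statement.

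Several ingredients are known. Rybnikov~\cite{Ry2} interpreted his invariant
in terms of integral triple Massey products; see also~\cite{PS}. The extra
vanishing cup product of the MacLane arrangement modulo~$3$ was noticed by
Matei and Suciu~\cite{MS}. Matei~\cite{Ma} found nonzero products
$\langle a,a,b\rangle$ modulo~$p$ for full monomial arrangements, working from
presentations. The link between such products, cyclic coverings, and the
transfer appears in \cite[\S6.1]{LLSWW} and~\cite{LMW}. Following the sheets
of a covering around a triangle of lines is the idea behind the invariant
of~\cite{AFG}, which was applied there to an extension of the MacLane
arrangement. Our last step uses planes with zero cup product, as in \cite{Fa}
and~\cite{Ry}, and triangles of triple points, as in~\cite{ACCM}.

\section{The Massey Product and the Transfer}

Let $\clll$ be an arrangement in $\cc P^2$ whose intersection points are all
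double or triple. Let $X$ be its complement, $G=\pi_1(X)$, and let $k$ be a
commutative ring. Evaluation on meridians (small positively oriented loops
around the lines) identifies $H^1(X,k)$ with
$$
V=\Bigl\{f\colon\clll\to k\Bigm|\sum_{l\in\clll}f(l)=0\Bigr\}.
$$
For $S\subseteq\clll$, let $V_S\subseteq V$ consist of the functions supported
in~$S$. We identify an intersection point $p$ with the set of lines through
it, so that $V_p$ is defined. The Orlik--Solomon theorem (\cite{OS}; see also
\cite[Chap.~5]{OT}) says that $H^2(X,k)$ is a free $k$-module and that the cup
product induces an isomorphism
\begin{equation}\label{os}
\Lambda^2V\Big/\sum_p\Lambda^2V_p\;\cong\;H^2(X,k).
\end{equation}

A space $K(G,1)$ is obtained from $X$ by attaching cells of dimension at least
three. Hence the ring homomorphism $H^*(G,k)\to H^*(X,k)$ is bijective in
degree one and injective in degree two. By~\eqref{os} it is bijective in both.
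We write simply $H^1$ and $H^2$, and we identify these modules for any two
labelled arrangements with the same incidences.

\begin{proposition}[cf.~\cite{Fa}]\label{cup}
Let $k$ be a field, let $f,g\in V$, and put $v(l)=(f(l),g(l))\in k^2$. Then
$f\cup g=0$ if and only if, at each intersection point~$p$, the vectors $v(l)$
with $l\in p$ either fail to span $k^2$ or have sum zero.
\end{proposition}

\begin{proof}
Two lines meet in exactly one point, so
$\Lambda^2k^{\clll}=\bigoplus_p\Lambda^2k^{p}$. The $p$-component of
$f\wedge g$ is $f|_p\wedge g|_p$. It lies in $\Lambda^2V_p$ exactly when it is
zero or both factors lie in~$V_p$.
\end{proof}

For the rest of this section $G$ may be any group, and $k=\ff_3$. For
functions $f,g\colon G\to\ff_3$ we use the usual notation
$$
\delta f(\alpha,\beta)=f(\alpha)+f(\beta)-f(\alpha\beta),\qquad
(f\cup g)(\alpha,\beta)=f(\alpha)g(\beta).
$$
Let $a,b\colon G\to\ff_3$ be homomorphisms whose cup product is zero in~$H^2$,
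and choose $c$ with $\delta c=a\cup b$. The pointwise square of $a$ satisfies
$\delta(a^2)=-2\,a\cup a=a\cup a$. Therefore
$$
\delta(a\cup c+a^2\cup b)=-a\cup a\cup b+a\cup a\cup b=0.
$$

\begin{definition}
The \emph{Massey product} $\mu(a,b)$ is the class of $a\cup c+a^2\cup b$ in
$H^2/(a\cup H^1)$.
\end{definition}

It is well defined, since $c$ is unique up to adding a homomorphism, and it is
natural with respect to group homomorphisms. The same $c$ serves for the pair
$(-a,-b)$, whence
\begin{equation}\label{odd}
\mu(-a,-b)=-\mu(a,b).
\end{equation}

\begin{proposition}[cf.~\cite{LLSWW}]\label{transfer}
If $\mu(a,b)=0$, then there is a homomorphism $e\colon\Ker a\to\ff_3$ such
that
$$
e(\beta)+e(\alpha\beta\alpha^{-1})+e(\alpha^2\beta\alpha^{-2})=b(\beta)
$$
whenever $a(\beta)=0$ and $a(\alpha)\ne0$.
\end{proposition}

\begin{proof}
After changing $c$ by a homomorphism, we have $a\cup c+a^2\cup b=\delta e$ for
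some $e\colon G\to\ff_3$. That is,
$$
e(\alpha\beta)=e(\alpha)+e(\beta)-a(\alpha)c(\beta)-a(\alpha)^2b(\beta).
$$
So $e$ is additive on every product whose first factor lies in $\Ker a$. In
particular, it is a homomorphism on $\Ker a$, and
$e(\alpha\beta)=e(\alpha\beta\alpha^{-1})+e(\alpha)$ for $\beta\in\Ker a$.
Thus
$$
e(\alpha\beta\alpha^{-1})=e(\beta)-a(\alpha)c(\beta)-a(\alpha)^2b(\beta).
$$
Add these equalities for $1$, $\alpha$, and $\alpha^2$, and use
$\sum_{i\in\ff_3}i=0$ and $\sum_{i\in\ff_3}i^2=-1$.
\end{proof}

\section{Non-vanishing for the MacLane Arrangement}

The lines of the MacLane configuration $C_8$ are labelled by the nonzero
vectors of~$\ff_3^2$. Three distinct lines are concurrent when their labels
have sum zero. Write
$$
A_j=(1,j),\qquad B_j=(-1,-j),\qquad D_s=(0,s)\qquad(j\in\ff_3,\ s=\pm1).
$$
The eight triple points are
$$
\{A_0,A_1,A_2\},\qquad\{B_0,B_1,B_2\},\qquad\{A_j,B_{j+s},D_s\},
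$$
and the four double points are $\{A_j,B_j\}$ and $\{D_1,D_{-1}\}$. Each line
carries three triple points, and $GL_2(\ff_3)$ permutes the triple points
transitively.

For $\omega=\exp(\pm2\pi\sqrt{-1}/3)$, the equations
\begin{equation}\label{lines}
A_j\colon\ x=\omega^jz,\qquad B_j\colon\ y=\omega^jz,\qquad
D_s\colon\ y=\omega^sx
\end{equation}
define a realization $\phi^\pm$ of~$C_8$. These are the realizations used
in~\cite{Ry}: in the coordinates
\begin{equation}\label{coord}
(z_0:z_1:z_2)=(x-z:\omega^2z-\omega x:\omega y-z)
\end{equation}
the lines $A_0,A_1,A_2,B_2,D_{-1},D_1,B_1,B_0$ become the lines
$l_0,\dots,l_7$ of that paper. We say that a realization has \emph{sign}
$\pm1$ if a projective transformation takes it to $\phi^\pm$, preserving the
labels.

Suppose that an automorphism of $C_8$ preserves $\{A_0,A_1,A_2\}$. Every
permutation of $\ff_3$ is affine, so it sends $A_j$ to $A_{uj+t}$ for some
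$u=\pm1$ and $t\in\ff_3$. The incidences then force $B_j\mapsto B_{uj+t}$ and
$D_s\mapsto D_{us}$. In~\eqref{lines} this replaces $\omega$ by $\omega^u$ and
$z$ by $\omega^tz$. Hence \emph{relabelling by this automorphism multiplies
the sign by~$u$.}

Let $a$ and $b$ be the first and second coordinates on $\ff_3^2$, regarded as
classes in $H^1$ with $k=\ff_3$. The labels have sum zero at every
intersection point, so $a\cup b=0$ by Proposition~\ref{cup}.

\begin{theorem}\label{maclane}
There is a nonzero element $m\in H^2/(a\cup H^1)$ such that $\mu(a,b)=\ep m$
for every realization of $C_8$ of sign~$\ep$.
\end{theorem}

\begin{proof}
Let $m$ be the value of $\mu(a,b)$ for $\phi^+$. Complex conjugation takes
$\phi^+$ to $\phi^-$ and reverses the meridians. It therefore acts as $-1$ on
$H^1$ and, by~\eqref{os}, as the identity on~$H^2$. By~\eqref{odd}, the value
for $\phi^-$ is~$-m$. It remains to prove that $m\ne0$.

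Let $X$ be the complement of $\phi^+$, and let $Y\to X$ be the triple covering
$$
w^3=R,\qquad R=\frac{x^3-z^3}{y^3-z^3}.
$$
The function $R$ has simple zeros along the $A_j$ and simple poles along
the~$B_j$, so $\pi_1(Y)=\Ker a$. A loop $\beta\in\Ker a$ has three lifts
to~$Y$. Their homology classes are those of $\beta$,
$\alpha\beta\alpha^{-1}$, $\alpha^2\beta\alpha^{-2}$, for any $\alpha$ with
$a(\alpha)\ne0$.

\begin{lemma}\label{central}
Let $p$ be an intersection point lying on some $A_j$ or~$B_j$. Let $\beta$ be
a small circle around $p$ in a line through $p$ that is not in the
arrangement. If $a(\beta)=0$, then the three lifts of $\beta$ are homologous
in~$Y$.
\end{lemma}

\begin{proof}
Take affine coordinates centred at $p$ and a small ball $U$ around~$p$. The
complex scalars of modulus one act on $U\cap X$, and $\beta$ is an orbit.
Hence $\beta$ is central in $\pi_1(U\cap X)$. This group contains a meridian
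$\alpha$ of $A_j$ or $B_j$, and $a(\alpha)\ne0$.
\end{proof}

Suppose that $m=0$, and let $e\in H^1(Y,\ff_3)$ be given by
Proposition~\ref{transfer}. On $D_s$, away from the intersection points, we
have $R=1$. So for each $i\in\ff_3$ a small meridian of $D_s$ has one lift on
which $w$ is close to~$\omega^i$. Sliding the meridian along $D_s$ does not
change the homology class of this lift. Let $e_s(i)$ be the value of $e$ on
it. By the choice of~$e$,
\begin{equation}\label{sum}
e_1(0)+e_1(1)+e_1(2)=b(D_1)=1.
\end{equation}

We now consider the lines $x=y$ and $z=0$. Each meets $X$ in a sphere with
four punctures, and each of these spheres lifts to $Y$ in three ways. On any
lift, the values of $e$ on the four circles around the punctures have sum
zero.

On the line $x=y$ we have $R=1$, and the lifts are $w=\omega^i$. Three of the
punctures are the points $A_j\cap B_j$. By Lemma~\ref{central}, their
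contributions do not depend on~$i$. The fourth is
$D_1\cap D_{-1}=(0:0:1)$. In a small ball $U$ around this point $R$ is close
to~$1$, and the circle around the puncture is homologous in $U\cap X$ to the
sum of the meridians of $D_1$ and~$D_{-1}$. Consequently,
\begin{equation}\label{first}
e_1(i)+e_{-1}(i)\quad\text{does not depend on $i$.}
\end{equation}

On the line $z=0$ we have $R=(x/y)^3$, and the lifts are $w=\omega^ix/y$. Two
of the punctures are the common point of the $A_j$ and the common point of
the~$B_j$. Again their contributions do not depend on~$i$. The other two are
transverse intersections with the lines~$D_s$, at which $w=\omega^{i-s}$.
Consequently,
\begin{equation}\label{second}
e_1(i-1)+e_{-1}(i+1)\quad\text{does not depend on $i$.}
\end{equation}

By \eqref{first} and \eqref{second}, the difference $e_1(i+1)-e_1(i-1)$ is
constant. The three values of $e_1$ thus form an arithmetic progression
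in~$\ff_3$, and their sum is zero. This contradicts~\eqref{sum}.
\end{proof}

\section{Rybnikov's Arrangements and Their Fundamental Groups}

The configuration $C_{13}$ is the union of two copies of $C_8$, its
\emph{halves}, which share the three \emph{common} lines $A_0,A_1,A_2$ and
their intersection point. The other five lines of one half meet the other five
lines of the second half in double points. A realization of $C_{13}$ has
\emph{type} $(\ep',\ep'')$ if its halves have signs $\ep'$ and~$\ep''$.

Every type occurs, by the construction of~\cite{Ry}. In the
coordinates~\eqref{coord} the lines $A_j$ are the same for $\phi^+$
and~$\phi^-$. Move the second half by a transformation
$(z_0:z_1:z_2)\mapsto(z_0:z_1:h)$, where $h$ is a linear form. Such
transformations preserve each $A_j$ and act transitively on the lines that
miss $A_0\cap A_1$. So for generic $h$ no non-common line of either half
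passes through an intersection point of the other, and we obtain a realization
of~$C_{13}$.

\begin{theorem}[Rybnikov]\label{main}
Let $G^{++}$ and $G^{+-}$ be the fundamental groups of the complements of any
realizations of $C_{13}$ of types $(1,1)$ and $(1,-1)$. Then
$G^{++}\not\cong G^{+-}$.
\end{theorem}

\begin{proof}
From now on $\clll$, $V=H^1$, and $H^2$ refer to $C_{13}$. Let $a',b'$ be the
functions $a,b$ on the first half, extended by zero. Define $a'',b''$ in the
same way from the second half.

\begin{lemma}\label{signs}
Let $k=\ff_3$. There are nonzero elements $m'\in H^2/(a'\cup H^1)$ and
$m''\in H^2/(a''\cup H^1)$ such that
$$
\mu(a',b')=\ep'm',\qquad\mu(a'',b'')=\ep''m''
$$
for every realization of type $(\ep',\ep'')$.
\end{lemma}

\begin{proof}
The complement of the realization is contained in the complement of its first
half, and this inclusion induces extension by zero on first cohomology. By
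naturality and Theorem~\ref{maclane}, $\mu(a',b')=\ep'm'$, where $m'$ is the
image of~$m$. By~\eqref{os}, $m'$ does not depend on the realization.

Extension by zero has a left inverse $r$: restrict a function to the first
half, and add its values on the five discarded lines to its value on~$A_0$. If
a triple point $p$ belongs to the first half, then $r$ is the identity
on~$V_p$. Any other triple point $p$ lies on at least two discarded lines, so
$\dim r(V_p)\leqslant1$ and $\Lambda^2r$ kills $\Lambda^2V_p$. By~\eqref{os},
$r$ induces a left inverse on second cohomology as well. It takes multiples of
$a'$ to multiples of~$a$, and hence takes $m'$ to~$m$. Thus $m'\ne0$. The
second half is treated in the same way.
\end{proof}

\begin{lemma}\label{planes}
Let $k$ be a field of characteristic zero. The planes in $V$ on which the cup
product vanishes are exactly the $V_p$ for triple points~$p$.
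\end{lemma}

\begin{proof}
The cup product vanishes on $V_p$ by~\eqref{os}. Conversely, let $f,g$ be
independent with $f\cup g=0$, and put $v=(f,g)$. Some two lines have
independent vectors~$v(l)$. By Proposition~\ref{cup}, they meet at a triple
point $p$ where the three vectors have sum zero.

Take a half containing~$p$. Using $GL_2(\ff_3)$, rename its lines, for this
paragraph only, so that $p=\{A_0,A_1,A_2\}$. Put $v_j=v(A_j)$. Then
$\Delta=v_j\wedge v_{j+1}$ is nonzero and independent of~$j$. At the double
points Proposition~\ref{cup} gives $v(B_j)=\lambda_jv_j$ with
$\lambda_j\in k$. At the point $\{A_j,B_{j+s},D_s\}$ either alternative of the
proposition gives $v_j\wedge\bigl(v(B_{j+s})+v(D_s)\bigr)=0$, that is,
\begin{equation}\label{wedge}
v_j\wedge v(D_s)=-s\lambda_{j+s}\Delta.
\end{equation}
Summing over $j$, we get $\lambda_0+\lambda_1+\lambda_2=0$. If the $\lambda_j$
were not all zero, at least two would be nonzero, and the proposition at
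$\{B_0,B_1,B_2\}$ would give $\sum\lambda_jv_j=0$. The $\lambda_j$ would then
be equal and nonzero with sum zero, which is impossible. So $v(B_j)=0$, and
$v(D_s)=0$ by~\eqref{wedge}.

If $p$ belongs to both halves, we have shown that $f,g\in V_p$. Otherwise at
least two lines through $p$ are not common. Their vectors are independent, and
each of the five lines outside the half meets both of them in double points.
Hence $v$ vanishes on these five lines too, and again $f,g\in V_p$.
\end{proof}

\begin{lemma}\label{rigid}
Let $k$ be a field, and let $\theta$ be a linear automorphism of $V$ that
permutes the planes~$V_p$. Then $(\theta f)(l)=\kappa f(\sigma l)$ for some
scalar $\kappa$ and some automorphism $\sigma$ of~$C_{13}$.
\end{lemma}

\begin{proof}
Write $\theta V_p=V_{\theta p}$. Call two triple points \emph{adjacent} if a
line of $C_{13}$ joins them. We have $V_S+V_T=V_{S\cup T}$ whenever $S$
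meets~$T$. So, for a set $P$ of triple points that is connected under
adjacency,
\begin{equation}\label{span}
\sum_{p\in P}V_p=V_S,\qquad\dim V_S=|S|-1,
\end{equation}
where $S$ is the set of lines through the points of~$P$.

We claim that if $p$ and $q$ are adjacent and belong to one half, then
$\theta p$ and $\theta q$ are adjacent. In $C_8$ each triple point is adjacent
to all the others but one. Hence one of the five triple points of this half
off the line $pq$, say~$o$, is adjacent to both $p$ and~$q$. By~\eqref{span},
$V_p+V_q+V_o$ has dimension~$5$. There is therefore a nontrivial relation
$f_1+f_2+f_3=0$ with $f_1\in V_{\theta p}$, $f_2\in V_{\theta q}$,
$f_3\in V_{\theta o}$. Here $f_1\ne0$, since $V_{\theta q}\cap V_{\theta o}=0$.
The support of $f_1$ contains at least two lines through $\theta p$, and each
of them passes through $\theta q$ or~$\theta o$. At most one passes through
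$\theta o$, and the claim follows.

Now fix a line $l$, and let $P'$ and $P''$ be the sets of triple points off
$l$ in the two halves. Each set has at least five points, so it is connected.
The lines through its points are all the lines of that half other than~$l$,
and there are at least seven of them. Thus the planes $V_p$ with
$p\in P'\cup P''$ span the hyperplane $f(l)=0$. By the claim, $\theta P'$ and
$\theta P''$ are connected. By the dimension formula in~\eqref{span}, each of
them also involves at least seven lines. As $7+7>13$, their union is
connected. So $\theta$ maps the hyperplane $f(l)=0$ onto some $V_S$, and
$|S|=12$.

We have shown that $\theta$ permutes the thirteen hyperplanes $f(l)=0$. Hence
$(\theta f)(l)=\kappa_lf(\sigma l)$ for a permutation $\sigma$ and
scalars~$\kappa_l$. The $\kappa_l$ are equal, because
$\sum_l\kappa_lf(\sigma l)=0$ for all $f\in V$. Finally, $\sigma$ preserves
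the triple points, because $\theta$ permutes the~$V_p$.
\end{proof}

Suppose now that $\eta\colon G^{++}\to G^{+-}$ is an isomorphism. By
Lemmas~\ref{planes} and~\ref{rigid} with $k=\qq$, we have
$(\eta^*f)(l)=\kappa f(\sigma l)$. Here $\kappa=\pm1$, since $\eta^*$ is also
an isomorphism over~$\zz$.

The common lines are the only ones with five triple points, so $\sigma$
permutes them, say by $A_j\mapsto A_{uj+t}$ with $u=\pm1$. It preserves or
interchanges the halves, since the other ten lines fall into two connected
classes under the relation of meeting at a triple point. Relabel the first
arrangement by~$\sigma$. As we saw in Section~3, its type becomes $(u,u)$.
After this relabelling $\eta^*$ is multiplication by $\kappa$ on $H^1$ and the
identity on~$H^2$, over $\zz$ and hence over~$\ff_3$. The naturality of $\mu$,
formula~\eqref{odd}, and Lemma~\ref{signs}, applied to each half, give
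$$
m'=\kappa u\,m',\qquad -m''=\kappa u\,m''.
$$
Since $m'$ and $m''$ are nonzero, $\kappa u$ equals both $1$ and $-1$
in~$\ff_3$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Let $\gamma_4G$ be the fourth term of the lower central series of~$G$. The
same proof gives the result of~\cite{Su} that the pro-$3$ completions of
$G^{++}/\gamma_4G^{++}$ and $G^{+-}/\gamma_4G^{+-}$ are not isomorphic. In
particular, these quotients themselves are not isomorphic.

Indeed, an isomorphism of the completions matches the homomorphisms from
$G^{++}$ and from $G^{+-}$ to any pro-$3$ group of class at most three,
naturally in the target. Taking the $3$-adic integers $\zz_3$ as the target,
we get an automorphism $\theta$ of $V$ over~$\zz_3$. It preserves the relation
$f\cup g=0$, which says that $(f,g)$ lifts to the Heisenberg group
over~$\zz_3$. As $H^2$ is torsion-free, Lemmas~\ref{planes} and~\ref{rigid}
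apply with $k=\qq_3$. After relabelling, $\theta$ is multiplication by a unit
of $\zz_3$, and so by $\pm1$ modulo~$3$.

It remains to see that $\theta$ respects~$\mu$. We use unitriangular matrices,
as in~\cite{Dw}. Over $\ff_3$, every class in $H^2$ has the form
$\sum f_i\cup g_i$. It represents $\mu(a,b)$ exactly when there are functions
$c,e$ with $\delta c=a\cup b$ and
$\delta e=a\cup c+a^2\cup b-\sum f_i\cup g_i$. These equations say that
$$
\begin{pmatrix}
1&a&-a^2&\mathbf f&e\\
0&1&a&0&-c\\
0&0&1&0&b\\
0&0&0&I&\mathbf g\\
0&0&0&0&1
\end{pmatrix}
$$
is a homomorphism, where $\mathbf f$ is the row $(f_i)$ and $\mathbf g$ is the
column~$(g_i)$. The matrices of this shape form a finite $3$-group. It has
class at most three, because the third and fourth diagonal blocks together
form one identity block. So $\theta$ respects $\mu$, and the last step of the
proof of Theorem~\ref{main} applies unchanged.
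\end{remark}

\end{document}
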